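\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}^{+}}
\newcommand{\rT}{\mathcal{T}}
\newcommand{\rZ}{\mathcal{Z}}
\newcommand{\rI}{\mathcal{I}}
\newcommand{\bZ}{\mathtt{f}}
\newcommand{\bO}{\mathtt{t}}
\newcommand{\tZ}{\mathtt{0}}
\newcommand{\tO}{\mathtt{1}}
\newcommand{\tT}{\mathtt{2}}
\newcommand{\btL}{{\triangleleft}}
\newcommand{\btR}{{\triangleright}}
\newcommand{\un}{\mathtt{1}}
\newcommand{\half}{\mathtt{h}}
\newcommand{\shift}{\mathtt{s}}
\newcommand{\triple}{\mathtt{t}}
\newcommand{\spc}{{\diamond}}
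\newcommand{\mspc}{{\diamond}^{\sharp}}

\title{A Counting Approach to the Collatz Rewriting System\\[1ex]
  \large (Short Proofs of Two Theorems of Yolcu, Aaronson, and Heule)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Yolcu, Aaronson, and Heule showed that a certain 11-rule string rewriting system terminates if and only if the Collatz conjecture is true. We prove this with a single lemma. Every string, well-formed or not, is given a cost, and every rewrite lowers the cost by exactly one. Both implications follow, as does a formula for the number of rewrites. We also shorten the proof of their theorem that natural matrix interpretations cannot establish termination of Zantema's unary Collatz system, with or without dependency pairs. Here Dickson's lemma takes the place of Berstel's theorem, and the interpretations no longer need to be affine.
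\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Write $\N$ for the set of nonnegative integers and $\Np$ for the set of positive ones. The map $T \colon \Np \to \Np$ is given by
\[
  T(n) =
  \begin{cases}
    n/2 & \text{if $n$ is even,} \\
    (3n+1)/2 & \text{if $n$ is odd,}
  \end{cases}
\]
and the sequence $n, T(n), T^2(n), \dots$ is the \emph{trajectory} of $n$. We work with the following form of the \emph{Collatz conjecture}, which is surveyed in~\cite{Lag10}.

\begin{conjecture}
  The trajectory of every positive integer contains $1$.\footnote{Sending odd $n$ to $3n+1$ instead gives an equivalent statement. It only inserts the even terms $3n+1$ into the trajectory.}
\end{conjecture}

To bring termination provers to bear on this problem, Yolcu, Aaronson, and Heule~\cite{YAH23} built a string rewriting system $\rT$ that computes trajectories on numerals mixing binary and ternary digits. Their main theorem says that $\rT$ terminates exactly when the conjecture holds. The arithmetic behind each rule is easy. The work lies in the fact that termination concerns all strings, including those that are not numerals, and all orders of applying the rules. Their proof accordingly shows that two subsystems terminate, reduces arbitrary strings to numerals, and then converts infinite rewrite sequences into trajectories and back.

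In this paper we count the rewrites instead, which makes all three steps unnecessary. The results are as follows:
\begin{itemize}
\item We define a cost that drops by exactly one at each rewrite of $\rT$, on any string (Lemma~\ref{lem:cost}). The main theorem of~\cite{YAH23} follows in a few lines (Theorem~\ref{thm:main}), with no appeal to any outside result.
\item We deduce the exact length of every maximal rewrite sequence that starts from a numeral (Corollary~\ref{cor:length}).
\item We give a short proof of the second theorem of~\cite{YAH23}, that natural matrix interpretations fail on Zantema's unary system. It applies to all monotone algebras over well-quasi-orders (Theorem~\ref{thm:unary}).
\end{itemize}

Section~\ref{sec:related} compares these proofs with the original ones and records where their ingredients come from.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{String Rewriting Systems}

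\begin{definition}[Rewriting and termination]
  A \emph{string rewriting system} (SRS) is a set of \emph{rules} $\ell \to r$, where $\ell$ and $r$ are strings over an alphabet $\Sigma$. A \emph{rewrite} is a step $u \ell v \to u r v$, where $\ell \to r$ is a rule and $u, v \in \Sigma^*$. We write $\to^*$ for a finite sequence of rewrites. A string is \emph{irreducible} if no rewrite starts from it. The SRS is \emph{terminating} if no string in $\Sigma^*$ starts an infinite sequence of rewrites.
\end{definition}

This definition is all that the main theorem needs. The next subsection is used only in Section~\ref{sec:unary}.

\subsection{Interpretation Method}

We use the algebras of Endrullis, Waldmann, and Zantema~\cite{EWZ08} in the following form.

\begin{definition}[Monotone algebra]
  Let $A$ be a nonempty set with a quasi-order $\gtrsim$ and a well-founded relation $>$ contained in $\gtrsim$, such that $x > y \gtrsim z$ implies $x > z$. A \emph{weakly monotone algebra} assigns to each symbol $\sigma$ a map $[\sigma] \colon A \to A$ that preserves $\gtrsim$. The algebra is \emph{extended monotone} if these maps preserve $>$ as well. Put $[\sigma_1 \dots \sigma_k] = [\sigma_1] \circ \dots \circ [\sigma_k]$. A rule $\ell \to r$ is \emph{weakly decreasing} if $[\ell](x) \gtrsim [r](x)$ for all $x \in A$, and \emph{strictly decreasing} if $[\ell](x) > [r](x)$ for all $x \in A$.
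\end{definition}

A \emph{natural matrix interpretation} is such an algebra on $A = \N^d$ whose maps are affine with coefficients in $\N$. There $\gtrsim$ is the componentwise order, and $x > y$ means that $x \gtrsim y$ and $x_1 > y_1$.

\begin{definition}[Well-quasi-order]
  A quasi-order $\gtrsim$ is a \emph{well-quasi-order} if every infinite sequence $a_0, a_1, \dots$ has indices $i < j$ with $a_j \gtrsim a_i$.
\end{definition}

\begin{lemma}[Dickson~\cite{Dic13}]\label{lem:dickson}
  The componentwise order on $\N^d$ is a well-quasi-order.
\end{lemma}
\begin{proof}
  Every infinite sequence in $\N$ has an infinite nondecreasing subsequence. Pass to such a subsequence once for each coordinate.
\end{proof}

\section{Rewriting the Collatz Function}
\label{sec:rewriting}

\subsection{Rewriting in Mixed Base}
\label{sec:mixed}

The alphabet of $\rT$ has two binary digits $\bZ, \bO$ (worth $0$ and $1$), three ternary digits $\tZ, \tO, \tT$, and two delimiters $\btL, \btR$. Its eleven rules~\cite[Section~3.2]{YAH23} are the entries of the following array.
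\begin{equation}\label{eq:rules}
  \begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
    \bZ\tZ \to \tZ\bZ & \bZ\tO \to \tZ\bO & \bZ\tT \to \tO\bZ & \bZ\btR \to \btR \\
    \bO\tZ \to \tO\bO & \bO\tO \to \tT\bZ & \bO\tT \to \tT\bO & \bO\btR \to \tT\btR \\
    \btL\tZ \to \btL\bO & \btL\tO \to \btL\bZ\bZ & \btL\tT \to \btL\bZ\bO &
  \end{array}
\end{equation}
The six rules without a delimiter have the form $bd \to d'b'$, with $b, b'$ binary, $d, d'$ ternary, and $3b + d = 2d' + b'$. The rules in the last row have the form $\btL d \to \btL w$, where $w$ is the binary expansion of $3 + d$ without its leading $1$. A \emph{numeral} is a string $\btL w \btR$ in which $w$ consists of digits. Rewrites take numerals to numerals.

Let $\lambda(x)$ be the number of binary digits of $x \in \Np$, so that
\begin{equation}\label{eq:lambda}
  \lambda(1) = 1, \qquad \lambda(2x) = \lambda(2x+1) = 1 + \lambda(x).
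\end{equation}
Costs take values in $\N \cup \{\infty\}$, with the usual addition.

\begin{definition}[Cost of an integer]
  Give an even number the weight $1$ and an odd number $m$ the weight $\lambda(m)$. For $n \in \Np$, let $\kappa(n)$ be the total weight of the terms of the trajectory of $n$ that precede the first $1$, or of all its terms if it never reaches $1$.
\end{definition}

The weights are positive integers, so $\kappa(n)$ is finite if and only if the trajectory of $n$ contains $1$. We have $\kappa(1) = 0$, and splitting off the first term of the sum gives, for all $x \in \Np$,
\begin{equation}\label{eq:kappa}
  \kappa(2x) = 1 + \kappa(x), \qquad \kappa(2x+1) = 1 + \lambda(x) + \kappa(3x+2).
\end{equation}

\begin{definition}[Cost of a string]
  Read an arbitrary string $s$ from left to right, keeping a register $x \in \Np$ that starts at $1$. Each symbol incurs a charge and then updates the register:
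  \begin{center}
    \begin{tabular}{lcccc}
      \toprule
      Symbol & binary $b$ & ternary $d$ & $\btL$ & $\btR$ \\
      \midrule
      Charge & $0$ & $\lambda(x)$ & $0$ & $\kappa(x)$ \\
      New register & $2x+b$ & $3x+d$ & $1$ & $1$ \\
      \bottomrule
    \end{tabular}
  \end{center}
  The cost $\Phi(s)$ is the sum of the charges.
\end{definition}

Informally, a ternary digit placed after a binary numeral for $x$ takes $\lambda(x)$ rewrites to travel left and vanish, and $\btR$ pays in advance for the rest of the trajectory. Since both delimiters reset the register, malformed strings need no separate treatment.

\begin{lemma}\label{lem:cost}
  If $s \to s'$ is a rewrite of $\rT$, then $\Phi(s) = 1 + \Phi(s')$.
\end{lemma}
\begin{proof}
  Write $s = u \ell v$ and $s' = u r v$, and let $x$ be the register after reading $u$. Reading $\ell$ or $r$ from there has the following effect.
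  \begin{center}
    \begin{tabular}{llll}
      \toprule
      Rule $\ell \to r$ & Register after either side & Charge for $\ell$ & Charge for $r$ \\
      \midrule
      $bd \to d'b'$ & $6x+3b+d = 6x+2d'+b'$ & $\lambda(2x+b)$ & $\lambda(x)$ \\
      $\btL d \to \btL w$ & $3+d$ & $\lambda(1)$ & $0$ \\
      $\bZ\btR \to \btR$ & $1$ & $\kappa(2x)$ & $\kappa(x)$ \\
      $\bO\btR \to \tT\btR$ & $1$ & $\kappa(2x+1)$ & $\lambda(x) + \kappa(3x+2)$ \\
      \bottomrule
    \end{tabular}
  \end{center}
  By \eqref{eq:lambda} and \eqref{eq:kappa}, the charge for $\ell$ is $1$ plus the charge for $r$. The two sides leave the same register, so $v$ is charged the same amount in $s$ and in $s'$, as is $u$.
\end{proof}

\begin{theorem}[{\cite[Section~3.2]{YAH23}}]\label{thm:main}
  The SRS $\rT$ is terminating if and only if the Collatz conjecture holds.
\end{theorem}
\begin{proof}
  If the conjecture holds, then $\kappa$ is finite everywhere, and hence so is $\Phi$. By Lemma~\ref{lem:cost}, at most $\Phi(s)$ rewrites can be made from any string $s$.

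  For the converse, observe that $\btL\btR$ is the only irreducible numeral. Indeed, a numeral begins in $\{\btL, \bZ, \bO\}$ and ends in $\{\tZ, \tO, \tT, \btR\}$, so somewhere a symbol of the first set is directly followed by one of the second. Each such pair other than $\btL\btR$ is a left-hand side in \eqref{eq:rules}.

  Now suppose that $\rT$ is terminating. Given $n \in \Np$, let $w \in \{\bZ, \bO\}^*$ be its binary expansion without the leading $1$, so that $\Phi(\btL w \btR) = \kappa(n)$. Rewriting $\btL w \btR$ for as long as possible leads, after some number $k$ of steps, to $\btL\btR$, whose cost is $\kappa(1) = 0$. By Lemma~\ref{lem:cost}, $\kappa(n) = k$ is finite, so the trajectory of $n$ contains $1$.
\end{proof}

The same argument determines how long the system runs.

\begin{corollary}\label{cor:length}
  Every maximal rewrite sequence of $\rT$ that starts from a numeral $s$ has exactly $\Phi(s)$ steps, whether $\Phi(s)$ is finite or not. For the binary numeral of $n$, this number is $\kappa(n)$.
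\end{corollary}
\begin{proof}
  A finite maximal sequence ends at $\btL\btR$, so it has $\Phi(s)$ steps by Lemma~\ref{lem:cost}. By the same lemma, an infinite sequence forces $\Phi(s) = \infty$.
\end{proof}

\begin{example}
  In the numeral $\btL\bZ\bZ\tZ\btR$, the digit $\tZ$ is charged $\lambda(4) = 3$ and $\btR$ is charged $\kappa(12)$. The trajectory $12, 6, 3, 5, 8, 4, 2, 1$ gives $\kappa(12) = 1+1+2+3+1+1+1 = 10$. Hence every order of rewriting takes $13$ steps, which agrees with the sequence displayed for this string in~\cite[Section~3.2]{YAH23}.
\end{example}

\subsection{Rewriting in Unary}
\label{sec:unary}

Zantema's system $\rZ$~\cite{Zan05} has its own alphabet $\{\un, \spc, \half, \shift, \triple\}$ and the seven rules
\[
  \begin{array}[t]{l}
    \half\un\un \to \un\half
  \end{array}
  \qquad
  \begin{array}[t]{l}
    \un\un\half\spc \to \un\un\shift\spc \\
    \un\shift \to \shift\un \\
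    \spc\shift \to \spc\half
  \end{array}
  \qquad
  \begin{array}[t]{l}
    \half\un\spc \to \triple\un\un\spc \\
    \un\triple \to \triple\un\un\un \\
    \spc\triple \to \spc\half.
  \end{array}
\]
Its dependency pairs~\cite{AG00} include $\rI = \{\mspc\shift \to \mspc\half,\ \mspc\triple \to \mspc\half\}$, where $\mspc$ is a new symbol. To remove a rule or a pair from a termination problem, an algebra must make it strictly decreasing while keeping all the others weakly decreasing. The next theorem rules this out for the rules of $\rZ$ and the pairs in $\rI$. By Lemma~\ref{lem:dickson} it covers natural matrix interpretations of every dimension, which is the case proved in~\cite[Section~3.1.1]{YAH23}.

\begin{theorem}\label{thm:unary}
  Consider a weakly monotone algebra in which $\gtrsim$ is a well-quasi-order and every rule of $\rZ$ is weakly decreasing.
  \begin{enumerate}
  \item If the algebra is extended monotone, then no rule of $\rZ$ is strictly decreasing.
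  \item If the algebra also interprets $\mspc$ and both rules of $\rI$ are weakly decreasing, then neither of them is strictly decreasing.\footnote{The statement in~\cite{YAH23} leaves implicit that both rules of $\rI$ are weakly decreasing, but the proof there uses it, and it cannot be dropped. On $\N^2$, take $[\un](x,y) = (y+2,y+1)$, $[\half](x,y) = (y,y)$, and $[\shift](x,y) = (y+1,y)$. Let $[\triple]$ and $[\spc]$ be zero and $[\mspc]$ the identity. Then all of $\rZ$ is weakly decreasing, and $\mspc\shift \to \mspc\half$ is strictly decreasing.}
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $L$ be $\spc$ in the first case and $\mspc$ in the second, and put $s_k = L\half\un^k\spc$. For $k \geq 2$ we have
  \begin{align*}
    s_{2k} &\to^* L\un^k\half\spc \to L\un^k\shift\spc \to^* L\shift\un^k\spc \to s_k, \\
    s_{2k+1} &\to^* L\un^k\half\un\spc \to L\un^k\triple\un\un\spc \to^* L\triple\un^{3k+2}\spc \to s_{3k+2}.
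  \end{align*}
  Thus, for every $n \geq 1$,
  \begin{equation}\label{eq:growth}
    s_{8n+1} \to^* s_{12n+2} \to^* s_{6n+1} \to^* s_{9n+2}.
  \end{equation}
  In the first case this sequence uses every rule of $\rZ$. In the second it uses both rules of $\rI$, each at the left end of the string.

  Fix $x \in A$ and put $a_k = [\un^k\spc](x)$, so that $a_{k+1} = [\un](a_k)$. Since $\gtrsim$ is a well-quasi-order, $a_{i+p} \gtrsim a_i$ for some $i \geq 0$ and $p \geq 1$. Applying $[\un]$ repeatedly gives $a_{k+p} \gtrsim a_k$ for all $k \geq i$. Choose $n > i$ such that $p$ divides $(9n+2) - (8n+1) = n+1$. Then $a_{9n+2} \gtrsim a_{8n+1}$, and applying $[L\half]$ gives
  \begin{equation}\label{eq:return}
    [s_{9n+2}](x) \gtrsim [s_{8n+1}](x).
  \end{equation}

  Each rewrite $s \to s'$ in \eqref{eq:growth} satisfies $[s](x) \gtrsim [s'](x)$. Together with \eqref{eq:return}, these inequalities form a cycle, so $[s'](x) \gtrsim [s](x)$ as well. Suppose that one of the rules in question is strictly decreasing. A rewrite that uses it has $[s](x) > [s'](x)$, by extended monotonicity in the first case and because it occurs at the left end in the second. Hence $[s](x) > [s](x)$, which contradicts well-foundedness.
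\end{proof}

The theorem also holds when every rule of $\rZ$ is written backwards, with the pairs $\mspc\half\un\un \to \mspc\shift\un\un$ and $\mspc\un\half \to \mspc\un\un\triple$ in place of $\rI$. For this, read \eqref{eq:growth} in a mirror, taking $s_k = L\un^k\half\spc$ and $a_k = [\un^k\half\spc](x)$, and apply $[L]$ to obtain \eqref{eq:return}.

Because the maps need not be affine, the theorem covers monotone polynomial interpretations over $\N$. It also covers arctic matrix interpretations~\cite{KW09} with entries in $\N \cup \{-\infty\}$, whose carrier is order-isomorphic to $\N^d$. It does not cover arctic interpretations with negative integer entries.

\section{Related Work}
\label{sec:related}

\paragraph{The original equivalence proof.}
The system $\rT$, Theorem~\ref{thm:main}, and the reading of digits as the maps $x \mapsto 2x+b$ and $x \mapsto 3x+d$ all come from~\cite{YAH23}. The register column in the proof of Lemma~\ref{lem:cost} is their check that the auxiliary rules preserve values. Their proof is the only earlier one we know of. Besides that check, it uses two interpretations and rule reversal to prove termination of two subsystems. It reduces to numerals by type introduction, or by a decomposition into blocks given in an appendix. It then constructs a rewrite sequence for each step of a trajectory and translates infinite sequences in both directions. The charges in the definition of $\Phi$ replace all of this.

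\paragraph{The original impossibility proof.}
The proof in~\cite{YAH23} makes the affine maps linear, extracts an $\N$-rational sequence, and invokes Berstel's theorem on the growth of such sequences. We keep their rewrite sequence~\eqref{eq:growth}. We also keep the choice of $n \equiv -1 \pmod p$, from an argument that they credit to Zaimi~\cite{Zai17}. What we change is the source of the period $p$, which now comes from Dickson's lemma.

\paragraph{Ranking functions.}
Weighting a symbol according to the value of the adjacent part of the string is in the spirit of semantic labelling~\cite{Zan95} and of interpretations with separate cost and size components~\cite{KMS17}. Since the left-hand sides of $\rT$ do not overlap, the fact that all maximal sequences from a string have equal length is also an instance of random descent~\cite{New42,vO07}. Corollary~\ref{cor:length} identifies that length for numerals. None of these general results is used in our proofs.

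\paragraph{Other encodings.}
As noted in~\cite{YAH23}, Scollo~\cite{Sco05} had earlier proposed a closely related mixed-base system. Ara\'ujo and Stolfi~\cite{AS11} restate the conjecture as a word problem for a context-sensitive grammar. St\'erin and Woods~\cite{SW20} give a grid automaton whose rows iterate $T$ in binary and whose columns do so in ternary.

\section{Conclusions}
\label{sec:conclusions}

The equivalence between the Collatz conjecture and termination of $\rT$ comes down to the identity $\Phi(s) = 1 + \Phi(s')$, checked on four kinds of rules. The failure of natural matrix interpretations on $\rZ$ comes down to the behavior of one monotone map iterated on a well-quasi-order.

The cost $\Phi$ is defined from the trajectories themselves, so it gives no progress on the conjecture. We also do not settle the question from~\cite{YAH23} of whether matrix interpretations can prove termination of $\rT$. The proof of Theorem~\ref{thm:unary} relies on each integer being written as a power of one symbol, which is not so in mixed base.

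\begin{thebibliography}{EWZ08}

\bibitem[AG00]{AG00}
T.~Arts and J.~Giesl. Termination of term rewriting using dependency pairs. \emph{Theoretical Computer Science}, 236:133--178, 2000.

\bibitem[AS11]{AS11}
G.~C.~S. Ara\'ujo and J.~Stolfi. A word problem equivalent to the Collatz sequence problem. Technical Report IC-11-017, Instituto de Computa\c{c}\~ao, Universidade Estadual de Campinas, 2011.

\bibitem[Dic13]{Dic13}
L.~E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{American Journal of Mathematics}, 35:413--422, 1913.

\bibitem[EWZ08]{EWZ08}
J.~Endrullis, J.~Waldmann, and H.~Zantema. Matrix interpretations for proving termination of term rewriting. \emph{Journal of Automated Reasoning}, 40:195--220, 2008.

\bibitem[KMS17]{KMS17}
C.~Kop, A.~Middeldorp, and T.~Sternagel. Complexity of conditional term rewriting. \emph{Logical Methods in Computer Science}, 13(1), 2017. arXiv:1510.07276.

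\bibitem[KW09]{KW09}
A.~Koprowski and J.~Waldmann. Max/plus tree automata for termination of term rewriting. \emph{Acta Cybernetica}, 19:357--392, 2009.

\bibitem[Lag10]{Lag10}
J.~C. Lagarias, editor. \emph{The Ultimate Challenge: The $3x+1$ Problem}. American Mathematical Society, 2010.

\bibitem[New42]{New42}
M.~H.~A. Newman. On theories with a combinatorial definition of ``equivalence''. \emph{Annals of Mathematics}, 43:223--243, 1942.

\bibitem[Sco05]{Sco05}
G.~Scollo. $\omega$-rewriting the Collatz problem. \emph{Fundamenta Informaticae}, 64, 2005.

\bibitem[SW20]{SW20}
T.~St\'erin and D.~Woods. The Collatz process embeds a base conversion algorithm. In \emph{Reachability Problems (RP)}, 2020.

\bibitem[vO07]{vO07}
V.~van Oostrom. Random descent. In \emph{Rewriting Techniques and Applications (RTA)}, 2007.

\bibitem[YAH23]{YAH23}
E.~Yolcu, S.~Aaronson, and M.~J.~H. Heule. An automated approach to the Collatz conjecture. \emph{Journal of Automated Reasoning}, 67, 2023. Section numbers refer to arXiv:2105.14697.

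\bibitem[Zai]{Zai17}
G.~Zaimi. Answer on MathOverflow, \url{https://mathoverflow.net/a/270372}, as reported in~\cite{YAH23}.

\bibitem[Zan95]{Zan95}
H.~Zantema. Termination of term rewriting by semantic labelling. \emph{Fundamenta Informaticae}, 24:89--105, 1995.

\bibitem[Zan05]{Zan05}
H.~Zantema. Termination of string rewriting proved automatically. \emph{Journal of Automated Reasoning}, 34:105--139, 2005.

\end{thebibliography}

\end{document}
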